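\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathcal F}}
\newcommand\G{{\mathcal G}}
\newcommand\B{{\mathcal B}}
\newcommand\D{{\mathcal D}}
\newcommand\W{{\mathcal W}}
\newcommand\eps{\varepsilon}
\newcommand\Qe{Q_{\varepsilon}}
\newcommand\ind{{\bf 1}}
\DeclareMathOperator{\cov}{Cov}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Notation}{Notation}[section]
\newtheorem{Comment}{Comment}[section]

\begin{document}
\title{Optimal rates in Kingman's heavy traffic approximation for strongly mixing sequences}
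\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the Wasserstein distance between Kingman's exponential law and the law of the all-time maximum of a strongly mixing random walk with negative drift. This distance stays bounded as the drift vanishes, under a condition which reduces to a third moment for independent sequences and to $\sum k\alpha(k)<\infty$ for bounded ones. For slower polynomial mixing rates our estimate has the best possible order. Under stronger assumptions we also obtain the optimal rate for the Kolmogorov distance. The results apply to queues with dependent input, to Markov chains and to functions of Gaussian sequences.

\medskip
\noindent{\it MSC2020 subject classifications:} 60F05; 60G10; 60K25; 60E15.
\end{abstract}

\section{Introduction}

Consider a strictly stationary real sequence $(X_i)_{i\in\Z}$, centered and square integrable, whose covariances have a positive sum $\sigma^2=\sum_{k\in\Z}\cov(X_0,X_k)$. With $S_0=0$ and $S_n=X_1+\cdots+X_n$, we study the law of
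\[
M_\eps=\sup_{n\ge0}\,(S_n-n\eps),\qquad \eps>0 .
\]
In risk theory, $\PP(M_\eps>x)$ is the probability of ruin with initial capital $x$ and safety loading $\eps$. By a theorem of Loynes \cite{Lo}, $M_\eps$ is also the stationary waiting time of the single server queue driven by the reversed sequence. Kingman's heavy traffic approximation \cite{Ki61,Ki62} says that, for small $\eps$, this variable is nearly exponential with mean
\[
b=\sigma^2/(2\eps).
\]
We measure the error by the Wasserstein distance of order one and by the Kolmogorov distance:
\[
d_W(\eps)=\int_0^\infty\big|\PP(M_\eps>x)-e^{-x/b}\big|\,dx,\qquad
d_K(\eps)=\sup_{x\ge0}\big|\PP(M_\eps>x)-e^{-x/b}\big| .
\]
The variable $M_\eps$ is not rescaled here. In particular $|\E M_\eps-b|\le d_W(\eps)$, so that $d_W$ controls the error in Kingman's formula for the mean waiting time.

For independent and identically distributed (iid) variables, $M_\eps$ is a geometric sum of ladder heights and the error is well understood. Under suitable moment assumptions,
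\begin{equation}\label{aim}
d_W(\eps)=O(1)\quad\text{and}\quad d_K(\eps)=O(\eps)\qquad\text{as }\eps\to0,
\end{equation}
and these orders cannot be improved in general. We refer to Kalashnikov \cite{Ka} for geometric sums, and to Siegmund \cite{Si}, K\"ollerstr\"om \cite{Ko}, Klass \cite{Kl} and Blanchet and Glynn \cite{BG} for correction terms. Bounds based on Stein's method are given by Gaunt and Walton \cite{GW}, Braverman and Scully \cite{BS} and Chatterjee, Maguluri and Mukherjee \cite{CMM}.

The exponential limit persists for wide classes of stationary sequences (see \cite{Ki62} and Szczotka \cite{Sz}), and correction terms are known for increments modulated by a finite Markov chain (Asmussen \cite{As}, Fuh \cite{Fu}). To our knowledge, however, it has remained open whether \eqref{aim} follows from moment and strong mixing assumptions alone, even for bounded sequences with a geometric mixing rate. Strong approximations by a Brownian motion do not give \eqref{aim}, since their error is unbounded. Markov chains with an atom indicate what to expect. For a bounded function of such a chain, the sums over regeneration cycles have a third moment as soon as the return time has one, and this corresponds to the mixing condition $\sum k\alpha(k)<\infty$. Let us define the quantities involved.

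\begin{Definition}
Let $\F_k=\sigma(X_i,i\le k)$ and $\G_k=\sigma(X_i,i\ge k)$. Put $\alpha(0)=1$ and
\[
\alpha(k)=\sup\big\{|\PP(A\cap B)-\PP(A)\PP(B)|:A\in\F_0,\ B\in\G_k\big\},\qquad k\ge1 .
\]
For $u\in[0,1]$, let $N(u)$ be the number of integers $k\ge0$ such that $\alpha(k)>u$. For a random variable $U$, let $Q_U(u)=\inf\{t\ge0:\PP(|U|>t)\le u\}$. We write $Q=Q_{X_0}$.
\end{Definition}

We prove that the first part of \eqref{aim} holds for every stationary sequence such that
\begin{equation}\label{cond3}
\int_0^1N^2(u)Q^3(u)\,du<\infty .
\end{equation}
This means $\E|X_0|^3<\infty$ in the iid case, and $\sum k\alpha(k)<\infty$ in the bounded case. It is the condition under which Dedecker and Rio \cite{DR} obtained the rate $n^{-1/2}$ for the Wasserstein distance in the central limit theorem. Our result follows from an inequality with a universal constant, valid under the condition
\begin{equation}\label{cond2}
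\int_0^1N(u)Q^2(u)\,du<\infty
\end{equation}
of Doukhan, Massart and Rio \cite{DMR94}. We also prove the second part of \eqref{aim}, assuming enough moments and a fast enough polynomial mixing rate.

The main difficulty comes from the idle time $I_0$ of the server, whose mean is $\eps$. The error in Kingman's formula contains the term $\eps^{-1}\sum_{l\ge1}\E(I_0X_l)$. For bounded variables, covariance inequalities only bound it by a multiple of $\eps^{-1}\sum_l\min(\eps,\alpha(l))$, which diverges as $\eps\to0$ unless the sequence is $m$-dependent. To avoid this loss we match the upward and the downward steps of the walk by the last-in-first-out rule. The mass transport principle (see \cite[Chapter 8]{LP}) and an expansion in reversed time then turn the idle term into a series of third order moments, which can be estimated from either end of the matching. For the Kolmogorov distance we use a second argument, based on time averages over blocks of increasing lengths.

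The other ingredients are borrowed. The comparison with the generator of the reflected Brownian motion is as in \cite{GW,BS}. The expansion of a covariance along the past increments is the dependent form of Lindeberg's method developed by P\`ene \cite{Pe}, Dedecker and Rio \cite{DR} and Dedecker, Merlev\`ede and Rio \cite{DMR22}. Truncation by means of the function $NQ$ is taken from Rio \cite{Ri}.

Section \ref{sres} contains the statements, and Section \ref{sex} treats queues, Markov chains and Gaussian sequences. The proofs occupy Section \ref{spr}. They use a few inequalities on quantile functions, collected in Section \ref{sann}.

Below, $u\ll v$ and $u=O(v)$ both mean $|u|\le Cv$ for some constant $C$; in each proof we say on what $C$ may depend. We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$.

\section{Rates in the heavy traffic approximation}\label{sres}

Our main estimate involves the function $\Qe=Q+\eps$ and the truncated moment
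\[
\Lambda_\eps=\int_0^1N(u)\Qe^2(u)\,\big(N(u)\Qe(u)\wedge b\big)\,du .
\]

\begin{Theorem}\label{thW}
There is a universal constant $c$ such that, if \eqref{cond2} holds and $\sigma>0$, then
\[
d_W(\eps)\le c\,\sigma^{-2}\Lambda_\eps\qquad\text{for every }\eps>0 .
\]
In particular, under \eqref{cond3}, $d_W(\eps)=O(1)$ and $\E M_\eps=\sigma^2/(2\eps)+O(1)$ as $\eps\to0$.
\end{Theorem}

\begin{Comment}
Under \eqref{cond2} alone, $\eps\Lambda_\eps\to0$ by dominated convergence. Hence $\eps M_\eps$ converges in law, together with its mean, to an exponential variable with mean $\sigma^2/2$. By H\"older's inequality, \eqref{cond3} holds if $\E|X_0|^p<\infty$ and $\sum k^{(p+3)/(p-3)}\alpha(k)<\infty$ for some $p>3$. If $X_0$ is bounded, then for $\eps\le1$,
\begin{equation}\label{bounded}
d_W(\eps)\ll1+\sum_{k\ge1}(k\wedge\eps^{-1})\,\alpha(k).
\end{equation}
When $\alpha(k)=O(k^{-a})$, this is $O(\eps^{a-2})$ for $1<a<2$, $O(\log(1/\eps))$ for $a=2$, and $O(1)$ for $a>2$.
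\end{Comment}

We turn to the Kolmogorov distance, for which the bound $d_W(\eps)=O(1)$ yields only the rate $\eps^{1/2}$.

\begin{Theorem}\label{thK}
There is a universal exponent $p_0$ with the following property. Assume that, for some $A\ge1$,
\begin{equation}\label{condK}
\E|X_0|^{p_0}\le A,\qquad \sigma^2\ge1/A,\qquad \alpha(k)\le Ak^{-p_0}\quad(k\ge1).
\end{equation}
Then $d_K(\eps)\le C\eps$ for every $\eps>0$, where $C$ depends only on $A$.
\end{Theorem}

\begin{Comment}
The order $\eps$ is exact for every bounded sequence satisfying \eqref{condK}. Indeed, \eqref{lindley} below gives $\eps=\E I_0\le(\|X_0\|_\infty+\eps)\PP(W_0=0)$, so that $d_K(\eps)\ge\eps/(\|X_0\|_\infty+\eps)$. The exponent $p_0$ provided by the proof is large. We do not know whether \eqref{cond3} suffices in Theorem \ref{thK}.
\end{Comment}

Our last theorem shows that \eqref{bounded} is sharp. In particular, for bounded sequences, $\sum k\alpha(k)<\infty$ cannot be weakened to $\alpha(k)=O(k^{-2})$.

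\begin{Theorem}\label{thL}
Let $1<a\le2$. There exist a centered stationary sequence with $|X_0|\le2$, $\sigma=1$ and $\alpha(k)=O(k^{-a})$, and a constant $c>0$, such that for all small $\eps$,
\[
\E M_\eps-b\ge c\,\eps^{a-2}\ \text{ if }a<2,\qquad
\E M_\eps-b\ge c\log(1/\eps)\ \text{ if }a=2 .
\]
\end{Theorem}

\section{Examples}\label{sex}

\subsection{Queues with dependent input}

Let $(U_k,V_k)_{k\in\Z}$ be a stationary sequence of pairs of nonnegative variables with $\E U_0=\E V_0=1$. In this subsection $\alpha$ and $N$ refer to this sequence. Consider a first-come-first-served queue with $s$ servers, interarrival times $V_k$ and service times $s\varrho U_k$, where $\varrho<1$ is the load. Let $D_\varrho$ be the waiting time in the minimal stationary regime, obtained by starting from an empty system in the remote past \cite{Lo}. Put $\sigma^2_\varrho=\sum_{k}\cov(\varrho U_0-V_0,\varrho U_k-V_k)$ and
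\[
e_\varrho(x)=\big|\PP\big((1-\varrho)D_\varrho>x\big)-\exp(-2x/\sigma_1^2)\big| .
\]

\begin{Corollary}
Assume that $\int_0^1N^2Q_{U_0+V_0}^3<\infty$ and $\sigma_1>0$. If $s\ge2$, assume also that $U_0$ is bounded. Then, as $\varrho\to1$,
\[
\int_0^\infty e_\varrho(x)\,dx=O(1-\varrho)\quad\text{and}\quad \E D_\varrho=\frac{\sigma_1^2}{2(1-\varrho)}+O(1).
\]
If moreover $\E(U_0+V_0)^{p_0}<\infty$ and $\alpha(k)=O(k^{-p_0})$, then $\sup_{x\ge0}e_\varrho(x)=O(1-\varrho)$.
\end{Corollary}

For $s=1$, apply Theorems \ref{thW} and \ref{thK} with $\eps=1-\varrho$ and $X_k=\varrho U_{-k}-V_{-k}+\eps$. The bounds are uniform for $\varrho$ near $1$, since $|X_0|+\eps\le U_0+V_0+2$ and $\sigma_\varrho^2=\sigma_1^2+O(\eps)$. The latter relation also allows us to replace $\sigma_\varrho$ by $\sigma_1$.

For $s\ge2$, let $\bar u=s\|U_0\|_\infty$ and start from an empty system. By induction, the workloads of two servers never differ by more than $\bar u$. From one arrival to the next, the total workload changes by at least $s(\varrho U_k-V_k)$. There is equality unless the new customer finds an idle server, and then the total workload is at most $(s-1)\bar u$. Hence the total workload lies in $[sW,sW+(s-1)\bar u]$, where $W$ is the waiting time for $s=1$. Since the waiting time is the smallest workload, $|D_\varrho-W|\le(s-1)\|U_0\|_\infty$, and the result follows.

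\subsection{Markov chains with an atom}

Let $(Y_k)$ be a stationary, aperiodic and positive Harris chain with an accessible atom. Let $X_k=\varphi(Y_k)$ be centered and bounded, with $\sigma>0$. Suppose that the return time to the atom has a moment of order $2+r$, with $0<r\le1$. Then $\sum k^r\alpha(k)<\infty$ (see Bolthausen \cite{Bo} and \cite[Chapter 9]{Ri}), and \eqref{bounded} gives $d_W(\eps)=O(\eps^{r-1})$. Thus a third moment of the return time is enough for the iid rate.

\subsection{Functions of Gaussian sequences}

Let $(Y_k)$ be a stationary Gaussian sequence with summable covariances $c_k$ and a spectral density bounded away from zero. Such a sequence is in general not Markovian, and $\alpha(k)\ll\sum_{j\ge k}|c_j|$ (see \cite[Section 2.1]{Do}). Let $X_k=\varphi(Y_k)$ be centered, with $\varphi$ measurable and $\sigma>0$. If $\varphi$ is bounded and $\sum k^2|c_k|<\infty$, then $d_W(\eps)=O(1)$. If $\varphi$ has polynomial growth and the spectral density is $C^\infty$ on the circle, then both parts of \eqref{aim} hold.

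\section{Proofs}\label{spr}

We work on the canonical space $\R^\Z$, with shift $\theta$. A sequence $(G_k)$ is called {\it adapted} if $G_k=G_0\circ\theta^k$ and $G_0$ is $\F_0$-measurable. For a nonnegative and nonincreasing function $g$ on $(0,1)$, we write
\[
U\prec g\quad\text{if}\quad\int_0^uQ_U\le\int_0^ug\ \text{ for all }u\in(0,1].
\]
By Lemma \ref{lemQ}, such relations can be added and multiplied, and they can be inserted in Rio's covariance inequality. We shall also use repeatedly that $u<\alpha(k)$ if and only if $k<N(u)$.

\begin{Notation}
Let $\xi_k=X_k-\eps$, and define $(T_k)_{k\in\Z}$ by $T_0=0$ and $T_k-T_{k-1}=\xi_k$. Set
\[
W_k=\sup_{j\le k}(T_k-T_j),\qquad I_k=(W_{k-1}+\xi_k)^-,\qquad \Pi_0=\xi_0^2/2,\qquad\Pi_l=\xi_0X_l\quad(l\ge1).
\]
\end{Notation}

As $\sigma>0$, the function $Q$ is positive near $0$. So \eqref{cond2} implies that $\sum\alpha(k)=\int_0^1N$ and $\int_0^1N\Qe^2$ are finite. In particular the sequence is ergodic, and $T_k/k\to-\eps$ a.s.\ as $|k|\to\infty$. Hence $(W_k)$ is finite and adapted, and
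\begin{equation}\label{lindley}
W_k=(W_{k-1}+\xi_k)^+=W_{k-1}+\xi_k+I_k,\qquad 0\le I_k\le|\xi_k|,\qquad W_kI_k=0 .
\end{equation}
Reversing time exchanges the laws of $M_\eps$ and $W_0$, and leaves $\alpha$, $Q$ and $\sigma$ unchanged. We therefore prove Theorems \ref{thW} and \ref{thK} with $W_0$ in place of $M_\eps$.

\subsection{Proof of Theorem \ref{thW}}

In this subsection and the next two, the implied constants are universal. We need two results, whose proofs are given afterwards. The first one will be applied in both directions of time.

\begin{Lemma}\label{lemE}
Let $(H_k)$ be adapted and let $\rho$ be $\F_0$-measurable, with
\[
|H_0|\le b,\qquad|H_0-H_{-1}|\le|\xi_0|,\qquad|\rho|\le|\xi_0|(|\xi_0|\wedge b).
\]
{\rm(a)} The series in
\[
{\mathcal R}=\sum_{l\ge1}\E(\rho X_l)+\sum_{l\ge0}\cov(H_{-1},\Pi_l)
\]
converge absolutely, and $|{\mathcal R}|+\eps^2b\ll\Lambda_\eps$.

\noindent{\rm(b)} Let $(G_k)$ be adapted and bounded, with $G_0-G_{-1}=H_{-1}\xi_0+J+\rho$ and $|J|\le b|\xi_0|$. Then
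\[
\E\Big(G_{-1}\xi_0+\frac12H_{-1}\xi_0^2\Big)=\frac{\sigma^2}2\,\E\Big(H_0-\frac{G_0}b\Big)+\sum_{l\ge1}\E(JX_l)+\frac{\eps^2}2\E H_0+{\mathcal R}.
\]
\end{Lemma}

The second one is the estimate of the idle term.

\begin{Proposition}\label{propI}
Under the assumptions of Theorem \ref{thW},
\[
\Big|\sum_{l\ge1}\E(I_0X_l)\Big|+\E I_0^2\ll\Lambda_\eps/b .
\]
\end{Proposition}

Let ${\mathcal E}$ be exponential with mean $b$. Let $h$ be a Lipschitz function which vanishes on $(-\infty,0]$ and is constant near $+\infty$. Define
\[
\psi(w)=-\int_w^\infty e^{-(y-w)/b}h'(y)\,dy\ \ (w\ge0),\qquad\psi(w)=\psi(0)\ \ (w<0),
\]
and put $g(w)=\int_0^w\psi$ and $f(w)=\int_0^wg$. Note that $\psi(0)=-\E h({\mathcal E})$. On $[0,\infty)$, the function $g$ is bounded and
\begin{equation}\label{stein}
\psi'=h'+\psi/b\ \text{ a.e.},\qquad\psi-g/b=h-\E h({\mathcal E}).
\end{equation}
For any bounded Lipschitz function $\phi$ on $\R$, set
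\begin{align*}
\rho(\phi)&=\int_0^{\xi_0}\big(\phi(W_{-1}+y)-\phi(W_{-1})\big)\,dy,\\
\tilde\rho(\phi)&=\int_0^{\xi_0}(\xi_0-y)\big(\phi(W_{-1}+y)-\phi(W_{-1})\big)\,dy,\\
\D(\phi)&=\E\tilde\rho(\phi)+\sum_{l\ge1}\E\big(\rho(\phi)X_l\big)+\sum_{l\ge0}\cov\big(\phi(W_{-1}),\Pi_l\big).
\end{align*}
The functional $\D$ is linear. Since $|W_0-W_{-1}|\le|\xi_0|$ and $\E\big(\xi_0^2(|\xi_0|\wedge b)\big)\le\Lambda_\eps$, Lemma \ref{lemE}(a) gives
\begin{equation}\label{boundD}
\D(\phi)\ll\Lambda_\eps\big(\|\phi'\|_\infty+\|\phi\|_\infty/b\big).
\end{equation}
When $I_0>0$, we have $W_0=0$ and $W_{-1}+\xi_0=-I_0$. Hence Taylor's formula yields, in all cases,
\begin{align*}
g(W_0)-g(W_{-1})&=\psi(W_{-1})\xi_0+\psi(0)I_0+\rho(\psi),\\
f(W_0)-f(W_{-1})&=g(W_{-1})\xi_0+\tfrac12\psi(W_{-1})\xi_0^2-\tfrac12\psi(0)I_0^2+\tilde\rho(\psi).
\end{align*}
The variable $f(W_0)-f(W_{-1})$ is integrable and is the difference of two variables with the same law. Its mean is therefore zero (truncate $f$ and use dominated convergence). We apply Lemma \ref{lemE}(b) to a small multiple of $G_k=g(W_k)$, $H_k=\psi(W_k)$ and $J=\psi(0)I_0$. By \eqref{stein} we obtain the identity
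\begin{equation}\label{ident}
\frac{\sigma^2}2\big(\E h({\mathcal E})-\E h(W_0)\big)=\psi(0)\Big(\sum_{l\ge1}\E(I_0X_l)-\frac12\E I_0^2\Big)+\frac{\eps^2}2\E\psi(W_0)+\D(\psi).
\end{equation}
If $|h'|\le1$, then $|\psi|\le b$ and $|\psi'|\le2$. By Proposition \ref{propI}, Lemma \ref{lemE}(a) and \eqref{boundD}, the right-hand side of \eqref{ident} is $O(\Lambda_\eps)$. It remains to take for $h'(x)$ the sign of $\PP(W_0>x)-e^{-x/b}$ on $[0,n]$, and zero elsewhere, and to let $n\to\infty$. \qed

\subsection{Proof of Lemma \ref{lemE}}

\noindent{\it Proof of Item (a).} By Lemma \ref{lemQ}(b),
\[
\sum_{l\ge1}|\E(\rho X_l)|\le4\sum_{l\ge1}\int_0^{\alpha(l)}\Qe^2(\Qe\wedge b)\le4\Lambda_\eps .
\]
The increments of $H$ are centered, and $\cov(H_{-m},\Pi_l)\to0$ as $m\to\infty$. Hence, for $l\ge0$,
\begin{equation}\label{dyadic}
\cov(H_{-1},\Pi_l)=\E\big((H_{-1}-H_{-l-1})\xi_0\cdot X_l\big)+\sum_{m=2^j(l+1),\ j\ge0}\cov(H_{-m}-H_{-2m},\Pi_l),
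\end{equation}
where the first term vanishes for $l=0$. Each term on the right is a covariance between two variables separated by a {\it gap} $m$, with $m=l$ for the first term. It involves an increment $D$ of $H$ over $m$ steps, so that $|D|\le2b$ and $D\prec m\Qe$. By Lemma \ref{lemQ}, a term with gap $m$ is bounded in absolute value by
\[
4\int_0^{\alpha(m)}Q_D\Qe^2\le12\int_0^1\ind_{m<N}\,\Qe^2\,(N\Qe\wedge b).
\]
As $l$ varies, the number of terms with gap less than $N(u)$ is at most $N(u)+\sum_{j\ge0}2^{-j}N(u)=3N(u)$. Consequently $|{\mathcal R}|\le40\Lambda_\eps$.

Next, $\Lambda_\eps\ge(\eps\wedge b)\int_0^1N\Qe^2$. This integral is at least $\eps^2$, and it is at least $\sigma^2/8=\eps b/4$ by Lemma \ref{lemQ}(b). Thus $\eps^2b\le4\Lambda_\eps$.

\medskip
\noindent{\it Proof of Item (b).} Since $G_0$ is bounded, $\E(G_{-n}X_0)\to0$. Telescoping and using stationarity, we get
\[
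\E(G_{-1}X_0)=\sum_{l\ge1}\E\big((G_0-G_{-1})X_l\big)=\sum_{l\ge1}\E\big(H_{-1}\Pi_l+JX_l+\rho X_l\big).
\]
The series $\sum\E(JX_l)$ converges absolutely, because $J\prec b\Qe$. The identity follows, since $\sum_{l\ge0}\E\Pi_l=(\sigma^2+\eps^2)/2$ and $\eps=\sigma^2/(2b)$. \qed

\subsection{Proof of Proposition \ref{propI}}

\noindent{\it Step 1. The matching.} For $z\ge0$ and $k,j\in\Z$, let
\[
\tau_k(z)=\min\{i>k:T_i<T_k-z\},\qquad\mu_{k,j}=\int_0^{\xi_k^+}\ind_{\tau_k(z)=j}\,dz .
\]
Thus $\mu_{k,j}$ is the amount of work brought at time $k$ and served at time $j$ under the last-in-first-out rule. We claim that
\begin{equation}\label{margins}
\sum_j\mu_{k,j}=\xi_k^+,\qquad\sum_k\mu_{k,j}=\xi_j^--I_j .
\end{equation}
The first equality holds because $\tau_k(z)$ is finite. For the second one, put $y=T_k-z$. For $k<j$, $\mu_{k,j}$ is the length of the set of levels $y$ such that
\[
\max(T_{k-1},T_j)<y\le\min_{k\le i<j}T_i .
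\]
For such a level, $k-1$ is the last time before $j$ at which the walk is below $y$. So, for fixed $j$, these sets are disjoint. Their union consists of the $y\in(T_j,T_{j-1}]$ which exceed $\min_{i<j}T_i=T_{j-1}-W_{j-1}$. Its length is $\xi_j^-\wedge W_{j-1}=\xi_j^--I_j$, as claimed.

Let $Y$ be a bounded $\G_0$-measurable variable, and $Y_j=Y\circ\theta^j$. For a random function $w$ on $(0,|\xi_0|)$, define
\[
\B(w,Y)=Y\int_0^{\xi_0^-}w(z)\,dz-\int_0^{\xi_0^+}w(z)\,Y_{\tau_0(z)}\,dz .
\]
By stationarity $\E\sum_j\mu_{0,j}Y_j=\E\big(Y\sum_k\mu_{k,0}\big)$. Hence \eqref{margins} gives
\begin{equation}\label{mtp}
\E\B(1,Y)=\E(I_0Y).
\end{equation}

\noindent{\it Step 2. Expansion in reversed time.} Introduce the weights
\[
w_0(z)=b\big(e^{(\xi_0^+-z)/b}-1\big)\ind_{|\xi_0|\le b},\qquad w_i(z)=X_{-i}\quad(i\ge1).
\]
Note that $|w_0|\le2|\xi_0|$ on $(0,|\xi_0|)$. We show that, if $|Y|\le2b$, then
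\begin{equation}\label{reverse}
b\,\E(I_0Y)=-\sum_{i\ge0}\E\B(w_i,Y)+O(\Lambda_\eps).
\end{equation}
Let
\[
\Phi_k=\int_0^\infty e^{-z/b}\,Y_{\tau_k(z)}\,dz .
\]
Then $\Phi_k=\Phi_0\circ\theta^k$ is $\G_{k+1}$-measurable and $|\Phi_k|\le2b^2$. We have $\tau_{-1}(z)=0$ if $z<\xi_0^-$, and $\tau_{-1}(z)=\tau_0(z+\xi_0)$ otherwise. Therefore
\[
\Phi_{-1}=e^{\xi_0/b}\,\Phi_0+\B\big(z\mapsto e^{(\xi_0^+-z)/b},\,Y\big).
\]
It follows that
\begin{align}
\Phi_{-1}-\Phi_0&=\frac{\Phi_0}b\,\xi_0+\B(1,Y)+O\big(|\xi_0|(|\xi_0|\wedge b)\big),\label{first}\\
b(\Phi_{-1}-\Phi_0)&=\Phi_0\xi_0+\frac{\Phi_0}{2b}\,\xi_0^2+b\,\B(1,Y)+\B(w_0,Y)+O\big(\xi_0^2(|\xi_0|\wedge b)\big).\label{second}
\end{align}
Indeed, if $|\xi_0|\le b$, we expand $e^{\xi_0/b}$ and use $|\B(w_0,Y)|\le4b\xi_0^2$. If $|\xi_0|>b$, every term of \eqref{first} is $O(b|\xi_0|)$ and every term of \eqref{second} is $O(b\xi_0^2)$.

Since $|\B(1,Y)|\le2b|\xi_0|$, \eqref{first} also gives $\Phi_{-1}-\Phi_0\ll b|\xi_0|$. So, after division by a universal constant, Lemma \ref{lemE} applies to the reversed sequence $(X_{-k})$, with
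\[
G_k=\Phi_{-k-1},\qquad H_k=G_k/b,\qquad J=\B(1,Y).
\]
Here $H_0-G_0/b=0$, and we get
\[
\E\Big(\Phi_0\xi_0+\frac{\Phi_0}{2b}\xi_0^2\Big)=\sum_{i\ge1}\E\B(w_i,Y)+O(\Lambda_\eps).
\]
The left-hand side of \eqref{second} has mean zero. Taking expectations there and using \eqref{mtp}, we obtain \eqref{reverse}.

\medskip
\noindent{\it Step 3. Decorrelation at both ends of the matching.} Let $l\ge0$, and let $Y$ be a bounded function of $X_l$, centered if $l\ge1$. Assume that $Y\prec\gamma$ with $\gamma$ bounded. We claim that, for $i\ge0$,
\begin{equation}\label{twoends}
\E\B(w_i,Y)\ll\int_0^{\alpha(i)\wedge\alpha(l)}\Qe^2\,\gamma .
\end{equation}
By \eqref{margins} and Lemma \ref{lemT},
\[
Y^*:=|Y|\xi_0^-+\sum_j\mu_{0,j}|Y_j|\prec2\Qe\gamma .
\]
For $i=0$ we have $|\B(w_0,Y)|\le2|\xi_0|Y^*$. For $i\ge1$, $\E\B(w_i,Y)$ is the covariance of $X_{-i}$ with $\B(1,Y)$, which is $\G_0$-measurable and bounded by $Y^*$. In both cases Lemma \ref{lemQ} gives \eqref{twoends} with the upper limit $\alpha(i)$. This settles the case $l=0$.

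Let $l\ge1$. Shifting the origin of time to $\tau_0(z)$, we find that $\E\B(w_i,Y)=\E(UY)$, where
\[
U=\int_0^{\xi_0^-}w_i(z)\,dz-\sum_{k<0}\int_0^{\xi_k^+}\big(w_i(z)\circ\theta^k\big)\ind_{\tau_k(z)=0}\,dz .
\]
This variable is $\F_0$-measurable. Since $|w_i|\le2(|X_{-i}|+\eps)$, Lemma \ref{lemT} gives $U\prec4\Qe^2$. As $Y$ is centered and $\G_l$-measurable, Lemma \ref{lemQ}(b) gives the bound with the upper limit $\alpha(l)$. This proves \eqref{twoends}.

\medskip
\noindent{\it Step 4. Truncation.} The function $N\Qe$ is nonincreasing and right continuous, and $N(1)=0$. Let $v$ be the smallest $u\in[0,1]$ such that $N(u)\Qe(u)\le b$, and put $q=N(v)$ and $t=\Qe(v)$. Then $qt\le b$, $\alpha(q)\le v$, and $N\Qe>b$ on $(0,v)$.

Let $X_l'$ be obtained by centering $(X_l\wedge t)\vee(-t)$. We have
\[
X'_l\prec2(\Qe\wedge t)\quad\text{and}\quad X_l-X'_l\prec2\Qe\ind_{(0,v)} .
\]
The variable $Y=\sum_{1\le l<q}X'_l$ satisfies $|Y|\le2b$. By \eqref{reverse}, \eqref{twoends} and the linearity of $\B$ in $Y$,
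\[
b\,\E(I_0Y)\ll\Lambda_\eps+\int_0^1N\Qe^2\,(N\wedge q)(\Qe\wedge t)\ll\Lambda_\eps .
\]
Moreover, since $I_0\prec\Qe$ and $\alpha(l)\le v$ for $l\ge q$,
\[
\sum_{l\ge1}\E(I_0X_l)-\E(I_0Y)\ll\sum_{l\ge1}\int_0^{\alpha(l)\wedge v}\Qe^2\le\int_0^vN\Qe^2\le\Lambda_\eps/b .
\]
This bounds the first term of the proposition. For the second one, write
\[
I_0^2\le I_0(|\xi_0|\wedge b)+\xi_0^2\ind_{|\xi_0|>b}.
\]
The mean of the last term is at most $\Lambda_\eps/b$. The mean of the other one is $O(\Lambda_\eps/b)$ by \eqref{reverse} and \eqref{twoends}, applied with $l=0$, $Y=|\xi_0|\wedge b$ and $\gamma=\Qe\wedge b$. \qed

\subsection{Proof of Theorem \ref{thK}}

In this subsection and the next one, the implied constants depend only on $A$ and on the integer $K$ of the two lemmas below. We shall need only $K=1$, $13$ and $16$. Hence the requirements that $p_0$ be large are finite in number, and none of them depends on the sequence.

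We may assume that $\eps\le1$. Then \eqref{condK} gives $\Lambda_\eps\ll1$ and $1/b\ll\eps$. Put $\delta=d_K(\eps)+\eps$. For an interval ${\mathcal I}$ of length at most $\ell$, with $\ell\ge1$,
\begin{equation}\label{conc}
\PP(W_0\in{\mathcal I})\le\ell/b+2d_K(\eps)\ll\ell\delta .
\end{equation}
The next two lemmas give estimates on the event that $W_0$ is near a given level $x$. Their point is that they keep the small factor $\delta$.

\begin{Lemma}\label{lemR}
Let $K\ge1$ be an integer, and let $p_0$ be large enough in terms of $K$. If $n\ge1$, $B\in\sigma(X_i,|i|\le n)$ and $\PP(B)\le n^{-16K}$, then for every real $x$,
\[
\PP(B,\ |W_0-x|\le1)\ll\delta n^{-K}.
\]
\end{Lemma}

\begin{Lemma}\label{lemC}
Let $K\ge1$ be an integer, and let $p_0$ be large enough in terms of $K$. Let $1\le s\le n$ and $x\ge0$. Let $\chi(w)=\chi(w;X_1,\dots,X_s)$, $w\ge0$, be bounded by $1$, $1$-Lipschitz in $w$, and zero for $|w-x|>2n^2$. Let $V$ be a function of $X_1,\dots,X_n$ such that
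\[
|V|\le1\quad\text{and}\quad\|\E(V|\F_s)\|_1\le n^{-360(K+2)}.
\]
Then $\E(\chi(W_0)V)\ll\delta n^{-K}$.
\end{Lemma}

\begin{Notation}
For $w\ge0$, let $\W_0(w)=w$ and $\W_j(w)=(\W_{j-1}(w)+\xi_j)^+$. The map $\W_j$ is $1$-Lipschitz, it depends only on $X_1,\dots,X_j$, and $W_j=\W_j(W_0)$. Let also $Z_n=1+|\xi_1|+\cdots+|\xi_n|$.
\end{Notation}

For $x\ge0$ and an integer $r\ge1$, let $h(w)=h_{x,r}(w)=\min(1,(w-x)^+/r)$. The associated function $\psi$ satisfies $|\psi|\le1$. By \eqref{stein}, $\psi-h$ is bounded by $2$ and is $(1/b)$-Lipschitz, so that $\D(\psi-h)\ll\eps$ by \eqref{boundD}. Hence \eqref{ident} and Proposition \ref{propI} give
\[
\E h(W_0)-\E h({\mathcal E})\ll\eps+|\D(h)| .
\]
Now $\ind_{w>x+r}\le h(w)\le\ind_{w>x}$, and the density of ${\mathcal E}$ is at most $1/b$. Also, for $y<r$, we have $\PP(W_0>y)\le1\le e^{-y/b}+r/b$. Consequently
\begin{equation}\label{smooth}
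\delta\ll r\eps+\sup_{x\ge0}|\D(h_{x,r})| .
\end{equation}

Expand $\D(h)$ by means of \eqref{dyadic}, with $H_k=h(W_k)$. After a shift of time, every term has the form $\E(\chi(W_0)V)$, where $\chi$ depends on $X_1,\dots,X_s$. The four types of terms are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\text{gap}&\chi(w)&s&V\\ \hline
m=0&\int_0^{\xi_1}(\xi_1-y)(h(w+y)-h(w))\,dy&1&1\\
m\ge1&\int_0^{\xi_1}(h(w+y)-h(w))\,dy&1&X_{m+1}\\
m\ge1&\big(h(\W_m(w))-h(w)\big)\xi_{m+1}&m+1&X_{2m+1}\\
m=2^j(l+1)&h(\W_m(w))-h(w)&m&(\Pi_l-\E\Pi_l)\circ\theta^{2m}
\end{array}
\]
There are at most $m+2$ terms with gap $m$. In each of them, $V$ is a function of $X_{s+m},\dots,X_{3m+1}$, it is centered if $m\ge1$, and $\|V\|_2\ll1$. The function $\chi$ is $2Z_s^2$-Lipschitz, and
\begin{equation}\label{envelope}
|\chi(w)|\le r^{-1}Z_s^3\,\ind_{|w-x|\le r+Z_s},\qquad V\ll Z_{3m+1}^2 .
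\end{equation}

Since $\|Z_k\|_{p_0}\ll k$, we have $\PP(Z_k>k^2)\ll k^{-p_0}$. By Lemma \ref{lemR} with $K=16$ for large $k$, and by \eqref{conc} for the other $k$,
\[
\PP\big(Z_k>k^2,\ |W_0-x|\le r+(k+1)^2\big)\ll r\delta k^{-14}.
\]
For $k\ge n$, the event $\{k^2<Z_n\le(k+1)^2\}$ is contained in $\{Z_k>k^2\}$. Summing over $k\ge n$ and using \eqref{envelope}, we get, for any $n\ge3m+1$,
\begin{equation}\label{tail}
\E\big(|\chi(W_0)V|\,\ind_{Z_n>n^2}\big)\ll\delta\sum_{k\ge n}k^{10-14}\ll\delta n^{-3}.
\end{equation}
Together with \eqref{envelope} and the first inequality in \eqref{conc}, this gives a first bound:
\begin{equation}\label{smallgap}
\E(\chi(W_0)V)\ll n^{12}\eps+n^{10}\delta/r+\delta n^{-3}\qquad(n\ge3m+1).
\end{equation}

We next show that
\begin{equation}\label{largegap}
\E(\chi(W_0)V)\ll\delta m^{-3}\qquad(m\ge1).
\end{equation}
The terms are linear in $h$, and $h_{x,r}=r^{-1}\sum_{i=0}^{r-1}h_{x+i,1}$. So we may take $r=1$. By \eqref{smallgap}, we may also assume that $m$ is large. Let $n=3m+1$. By \eqref{tail}, it is enough to consider $\bar\chi=\chi\ind_{Z_s\le n^2}$ and $\bar V=V\ind_{Z_n\le n^2}$ in place of $\chi$ and $V$. Lemma \ref{lemQ}(b) and the Cauchy--Schwarz inequality give
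\[
\|\E(\bar V|\F_s)\|_1\ll\alpha(m)^{1/2}+\PP(Z_n>n^2)^{1/2}\ll n^{-p_0/2}.
\]
Hence Lemma \ref{lemC} with $K=13$ applies to $\bar\chi/(2n^6)$ and $\bar V/(Cn^4)$, for a suitable constant $C$. This proves \eqref{largegap}.

Finally, let $m_0\ge1$ be an integer and $r=m_0^{13}$. We use \eqref{smallgap} with $n=3m_0+1$ for the $O(m_0^2)$ terms with gap at most $m_0$, and \eqref{largegap} for the others. By \eqref{smooth},
\[
\delta\le C\big(m_0^{14}\eps+\delta/m_0\big),
\]
where $C$ depends only on $A$. The choice $m_0=\lceil2C\rceil$ gives $\delta\ll\eps$. \qed

\subsection{Proofs of Lemmas \ref{lemR} and \ref{lemC}}

Let $\Gamma_L=\{\max_{j\le L}|S_j|>L^{3/4}\}$. For an even integer $q$, the Rosenthal type inequality of \cite[Theorem 2.2]{Ri} gives
\[
\E S_j^q\le c_q\Big(j\int_0^1NQ^2\Big)^{q/2}+c_q\,j\int_0^1N^{q-1}Q^q .
\]
For $p_0$ large in terms of $q$, this is $O(j^{q/2})$, and then $\PP(\Gamma_L)\ll L^{1-q/4}$. Thus, by taking $p_0$ large, we can make $\PP(\Gamma_L)$ decay like any prescribed power of $L$. Moreover $w+T_j\le\W_j(w)\le w+\max_{0\le i\le j}(T_j-T_i)$. So, if $\eps L^{1/4}\le1$, then outside $\Gamma_L$,
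\begin{equation}\label{range}
|\W_j(w)-w|\le4L^{3/4}\qquad(w\ge0,\ j\le L).
\end{equation}

\medskip
\noindent{\it Proof of Lemma \ref{lemR}.} Let $a(n)$ be the supremum of $\PP(B,|W_0-x|\le1)$ over all $x$ and all admissible events $B$. We show that, for $n$ larger than a constant $n_0$,
\begin{equation}\label{rec}
a(n)\le C\delta n^{-K}+a(2L),\qquad\text{where }L=n^{8K}.
\end{equation}
Since $a(n)\le n^{-16K}\to0$ and $2L\ge2n$, the lemma follows by iteration for $n>n_0$. For $n\le n_0$ it follows from \eqref{conc}.

If $\eps L^{1/4}>1$, then $a(n)\le L^{-2}\le\eps L^{-7/4}$, and \eqref{rec} holds. Suppose that $\eps L^{1/4}\le1$. Let $B$ be admissible, $B_j=\theta^{-j}B$ and $k=16K+1$. Let $B'$ be the union of $\Gamma_L$ and of the event that at least $3nk$ of $B_1,\dots,B_L$ occur. On the latter event, $k$ of the events $B_j$ occur with indices congruent modulo $3n$. Such events depend on blocks of variables separated by gaps of at least $n$. Therefore, for $p_0$ large,
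\[
\PP(B')\le\PP(\Gamma_L)+L^k\big(L^{-2k}+k\alpha(n)\big)\ll L^{-k}.
\]
So $\PP(B')\le(2L)^{-16K}$ for $n>n_0$. For $1\le j\le L$, the event $B'$ depends only on the $X_i$ with $|i-j|\le2L$. By stationarity, $\PP(B',|W_j-x|\le1)\le a(2L)$. Using stationarity again, and \eqref{range},
\begin{align*}
\PP(B,|W_0-x|\le1)&=\frac1L\sum_{j=1}^L\PP(B_j,\ |W_j-x|\le1)\\
&\le\frac{3nk}L\,\PP\big(|W_0-x|\le5L^{3/4}\big)+a(2L).
\end{align*}
By \eqref{conc}, the first term is $O(\delta nL^{-1/4})=O(\delta n^{-K})$. This proves \eqref{rec}. \qed

\medskip
\noindent{\it Proof of Lemma \ref{lemC}.} By \eqref{conc}, we may assume that $n$ is large. Put $L=n^{20(K+2)}$ and $\kappa=L^{-1/20}$. Since $\chi(W_0)$ is $\F_s$-measurable, $|\E(\chi(W_0)V)|\le L^{-18}$. This is enough if $\eps L^{1/4}>1$, so suppose that $\eps L^{1/4}\le1$.

Let ${\mathcal H}_k=\sigma(X_1,\dots,X_k)$. For $1\le j\le L$, set
\[
\chi_j(w)=\chi\big(\W_j(w);X_{j+1},\dots,X_{j+s}\big),\qquad V_j=V\circ\theta^j,\qquad\eta_j=\E(V_j|{\mathcal H}_{j+s}).
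\]
Then $\E|\eta_j|\le L^{-18}$ and $\chi_j(W_0)V_j=(\chi(W_0)V)\circ\theta^j$. Fix a deterministic $w\ge0$, and put $d_j=\chi_j(w)(V_j-\eta_j)$. The variable $\chi_j(w)$ is ${\mathcal H}_{j+s}$-measurable, and $d_j$ is ${\mathcal H}_{j+n}$-measurable. By Hoeffding's lemma,
\[
\E\big(\exp(\pm\kappa d_j-\kappa^2\chi_j^2(w))\,\big|\,{\mathcal H}_{j+s}\big)\le1 .
\]
Hence, for each residue class ${\mathcal C}$ modulo $n$ in $\{1,\dots,L\}$, successive conditionings and Markov's inequality give
\begin{equation}\label{mart}
\PP\Big(\Big|\sum_{j\in{\mathcal C}}d_j\Big|>\kappa\sum_{j\in{\mathcal C}}\chi_j^2(w)+\kappa^{-2}\Big)\le2e^{-1/\kappa}.
\end{equation}

Let ${\mathcal I}=\{w\ge0:|w-x|\le6L^{3/4}\}$, and choose a $(1/L)$-net of ${\mathcal I}$ with $O(L^2)$ points. Let $B$ be the union of $\Gamma_L$, of the event $\{\sum_j|\eta_j|>1\}$, and of the events in \eqref{mart} for all classes ${\mathcal C}$ and all points $w$ of the net. Then $B\in{\mathcal H}_{L+n}$, and for $p_0$ and $n$ large,
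\[
\PP(B)\le\PP(\Gamma_L)+L^{-17}+O\big(nL^2e^{-L^{1/20}}\big)\le(2L)^{-16}.
\]
By Lemma \ref{lemR} with $K=1$, it follows that $\PP(B,|W_j-x|\le2n^2)\ll\delta n^2/L$ for $1\le j\le L$.

Outside $B$, all the $\chi_j$ vanish off ${\mathcal I}$, by \eqref{range}. They are also $1$-Lipschitz. So, outside $B$, we have simultaneously for all $w\ge0$,
\[
\Big|\sum_{j=1}^L\chi_j(w)V_j\Big|\le\kappa\sum_{j=1}^L\chi_j^2(w)+(n\kappa^{-2}+4)\ind_{w\in{\mathcal I}} .
\]
We may therefore take $w=W_0$. Dividing by $L$, taking expectations and using \eqref{conc}, we obtain
\begin{align*}
\E(\chi(W_0)V)&\ll\kappa\,\PP(|W_0-x|\le2n^2)+nL^{-9/10}\,\PP(W_0\in{\mathcal I})+\delta n^2/L\\
&\ll\delta\big(n^2L^{-1/20}+nL^{-3/20}\big)\ll\delta n^{-K}.
\end{align*}
The lemma is proved. \qed

\subsection{Proof of Theorem \ref{thL}}

Here the constants depend only on $a$, and $c>0$ may change from line to line. Let $(\zeta_k)$ be iid symmetric signs. Let $(\eta_j)$ be iid, independent of $(\zeta_k)$, with $\PP(\eta_0>t)=t^{-a-1}$ for $t\ge1$. Define
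\[
\Theta_k=\sup_{j\in\Z}\,(\eta_j-|k-j|)^+,\qquad X_k=\zeta_k+\Theta_k-\Theta_{k-1}.
\]
A union bound gives $\PP(\Theta_0>t)\ll t^{-a}$, so that $\E\Theta_0<\infty$. Also $|\Theta_k-\Theta_{k-1}|\le1$. Hence $X_0$ is centered and $|X_0|\le2$. Since $\E(\Theta_n-\Theta_0)^2\le2\E(\Theta_0^2\wedge n^2)=o(n)$, we have $\sigma=1$.

For $k\ge4$, outside an event of probability $O(k^{-a})$, we have $\eta_j\le j$ for all $j>k/2$ and $\eta_j\le k-1-j$ for all $j\le k/2$. Then $(\Theta_i)_{i\le0}$ can be computed from $(\eta_j)_{j\le k/2}$, and $(\Theta_i)_{i\ge k-1}$ from $(\eta_j)_{j>k/2}$. Consequently $\alpha(k)\ll k^{-a}$.

Let $\Sigma_n=\sum_{i=1}^n(\zeta_i-\eps)$ and $M^0=\sup_{n\ge0}\Sigma_n$. By Theorem \ref{thW}, $\E M^0=b+O(1)$. Since $\Theta_n\ge\eta_n$,
\[
M_\eps\ge M^0-\Theta_0+G,\qquad\text{where }G=\sup_{n\ge0}\big(\eta_n-(M^0-\Sigma_n)\big)\ge0 .
\]
Thus $\E M_\eps-b\ge\E G-O(1)$. By summation over $t$, it is enough to prove that, for some constant $t_0$,
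\begin{equation}\label{gain}
\PP(G>t)\ge c\,t^{1-a}\qquad\text{for all integers }t\in[t_0,1/(4\eps)].
\end{equation}

For $i\ge0$, let $\nu_i$ be the first time at which $\Sigma_n\ge it$. Let $E_i$ be the event that $\nu_i<\infty$ and
\[
\max_{n\le t^2}|\Sigma_{\nu_i+n}-\Sigma_{\nu_i}|\le t/2,\qquad\sup_{n\ge t^2}\big(\Sigma_{\nu_i+n}-\Sigma_{\nu_i+t^2}\big)\le t/2 .
\]
Take $t_0$ large. As $\eps t^2\le t/4$, Donsker's theorem gives $\PP(\max_{n\le t^2}|\Sigma_n|\le t/2)\ge c$. By Theorem \ref{thK}, $\PP(M^0\le t/2)\ge1-e^{-\eps t}-O(\eps)\ge c\eps t$. So, by the strong Markov property,
\[
\sum_{i\ge0}\PP(E_i)\ge c\eps t\sum_{i\ge0}\PP(M^0\ge it)\ge c\eps\,\E M^0\ge c .
\]
On $E_i$ we have $it\le M^0\le(i+1)t+1$. Hence at most three of these events can occur together, and their union has probability at least $c$. On this union, there are at least $t^2$ indices $n$ with $M^0-\Sigma_n\le2t$. Conditionally on $(\zeta_k)$, one of these indices satisfies $\eta_n>3t$ with probability at least
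\[
1-\big(1-(3t)^{-a-1}\big)^{t^2}\ge c\,t^{1-a}.
\]
In that case $G>t$, which proves \eqref{gain}. \qed

\section{Annex: inequalities for quantile functions}\label{sann}

We use the following classical facts; see \cite[Chapter 2]{BSh} and \cite[Chapters 1 and 2]{Ri}. For all $u\in(0,1]$,
\begin{equation}\label{HL}
\int_0^uQ_{|U|+|V|}\le\int_0^u(Q_U+Q_V)\quad\text{and}\quad\int_0^uQ_{UV}\le\int_0^uQ_UQ_V .
\end{equation}
Hardy's lemma states that $U\prec g$ implies $\int_0^uQ_U\phi\le\int_0^ug\phi$ for every nonnegative and nonincreasing $\phi$. Rio's inequality \cite[Theorem 1.1]{Ri} states that
\[
|\cov(U,V)|\le2\int_0^{2\alpha(k)}Q_UQ_V
\]
when $k\ge1$, $U$ is $\F_0$-measurable, $V$ is $\G_k$-measurable, and $U$, $V$ and $Q_UQ_V$ are integrable.

\begin{Lemma}\label{lemQ}
Let $U\prec g$ and $V\prec h$, where $g$ and $h$ are integrable.

\noindent{\rm(a)} We have $|U|+|V|\prec g+h$, $UV\prec gh$, $U-\E U\prec2g$ and $\E|U|\le\int_0^1g$.

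\noindent{\rm(b)} Let $k\ge0$. If $U$ is $\F_0$-measurable, $V$ is $\G_k$-measurable and $gh$ is integrable, then
\[
|\cov(U,V)|\le4\int_0^{\alpha(k)}gh .
\]
{\rm(c)} If $|D|\le2b$ and $D\prec m\Qe$, then $\int_0^uQ_D\Qe^2\le3\int_0^u\Qe^2(m\Qe\wedge b)$ for all $u$.
\end{Lemma}

\noindent{\bf Proof.} Item (a) follows from \eqref{HL} and Hardy's lemma, together with $u\,\E|U|\le\int_0^uQ_U$. Item (b) follows from (a) if $k=0$, and from Rio's inequality and Hardy's lemma if $k\ge1$. For (c), write
\[
Q_D\Qe^2\le2b\Qe^2\ind_{m\Qe>b}+Q_D\,\Qe\,(\Qe\wedge(b/m)),
\]
and apply Hardy's lemma to the last term. \qed

\medskip
The last lemma shows that a variable carried by a stationary transport obeys the same bound as an ordinary product.

\begin{Lemma}\label{lemT}
Let $(\mu_{k,j})_{k,j\in\Z}$ be nonnegative random variables such that
\[
\mu_{k+1,j+1}=\mu_{k,j}\circ\theta,\qquad\sum_j\mu_{0,j}\le|\xi_0|,\qquad\sum_k\mu_{k,0}\le|\xi_0| .
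\]
If $V\prec g$, then
\[
\sum_j\mu_{0,j}|V\circ\theta^j|\prec\Qe\,g\quad\text{and}\quad\sum_k\mu_{k,0}|V\circ\theta^k|\prec\Qe\,g .
\]
\end{Lemma}

\noindent{\bf Proof.} By symmetry it suffices to treat the first sum, which we denote by $\hat V$. Fix $u$ and let $t=Q_V(u)$. Then
\[
\hat V\le t|\xi_0|+\sum_j\mu_{0,j}\big(|V\circ\theta^j|-t\big)^+ .
\]
By stationarity, the mean of the last sum is
\[
\E\Big((|V|-t)^+\sum_k\mu_{k,0}\Big)\le\E\big((|V|-t)^+|\xi_0|\big)\le\int_0^u\Qe\,(Q_V-t).
\]
By \eqref{HL}, it follows that $\int_0^uQ_{\hat V}\le\int_0^u\Qe Q_V$. Hardy's lemma completes the proof. \qed

\end{document}
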